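\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\newterm}{\textsf}

\begin{document}
\title[A Direct Proof of Topological Koszulity]{A Direct Proof of Topological Koszulity for Category Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D. Favero and P. Layeghi which
characterizes the Koszulity of an indiscretely based category algebra by the
cohomology of its factorization spaces. The proof starts from the definition
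by linear resolutions and obtains both implications from one short exact
sequence. It uses no derived functors, no bar resolution and no reduction to a
skeleton. As applications, we determine how the criterion depends on the
grading and extend it to categories with finite automorphism groups of
invertible order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{Pol} and \cite{Woo}, Polo and Woodcock proved that a graded poset has
a Koszul incidence algebra exactly when its open intervals are Cohen-Macaulay.
A parallel statement holds for affine semigroups \cite{PRS}, and the two were
unified in \cite{RS}. Favero and Layeghi \cite{FL} extended the criterion to
indiscretely based categories. They attach a factorization space $B\cC(p)$ to
each morphism $p$, and call $\cC$ locally bouquet if none of these spaces has
reduced cohomology below its dimension. We reprove their main theorem, with no
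finiteness or cancellation assumptions on $\cC$:

\begin{thm}\label{thm: main}
Let $\cC$ be an indiscretely based category with grading $l$. The following
are equivalent:
\begin{enumerate}
\item $k\cC$ is Koszul.
\item $\widetilde H^j(B\cC(p);k)=0$ for all morphisms $p$ and all $j<l(p)-2$.
\item $\cC$ is locally bouquet and generated in length one.
\end{enumerate}
\end{thm}

Generation in length one is not mentioned in \cite[Theorem 1.1]{FL}, but it
enters the proof there through the equality $\dim B\cC(p)=l(p)-2$. What that
proof establishes is the equivalence of (1) and (2). For a fixed grading the
clause cannot be omitted (see Example~\ref{ex: length two}). We show that it
can be omitted if the grading is allowed to vary:

\begin{thm}\label{thm: regrading}
An indiscretely based category $\cC$ is locally bouquet if and only if $k\cC$
is Koszul for some grading of $\cC$ with the same morphisms of length zero.
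Such a grading is unique.
\end{thm}

The argument in \cite{FL} compares modules with functors, passes to a
skeleton, resolves the diagonal bimodule by the normalized bar resolution,
computes the Ext groups between simple modules, and then applies the Ext
criterion of \cite[Proposition 2.1.3]{BGS}. One can shorten this route by
using a one-sided resolution and Tor. It then still rests on the exactness of
the bar resolution, the independence of Tor from the resolution, and the
existence of minimal resolutions. None of these is needed below. Instead we
write down three nested complexes
\[
K\subseteq L\subseteq M.
\]
Here $M$ consists of all chains on the factorization spaces, $K$ consists of
the cycles all of whose factors have length one, and $L$ is obtained by placing
one arbitrary factor in front of such a cycle. Condition (2) says that $M/K$
is exact, and condition (1) says that $L/K$ is exact. Sorting chains by the
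length of their first factor shows that $M/L$ is built from lower degrees of
$M/K$, so the theorem follows by induction. The only homological tool is that
if two complexes in a short exact sequence are exact, then so is the third.

The ingredients have classical sources, although we prove all that we use.
The complex $M$ is the reduced bar complex. Its description by factorizations
appears in \cite{LS, PRS} for monoids and in \cite{FL} for categories. The
resolution in Proposition~\ref{prop: algebra} is Priddy's Koszul complex
\cite{Pri}, whose exactness is known to characterize Koszulity
\cite[\S2.6]{BGS}. For posets, the filtration in Lemma~\ref{lem: comparison}
is the filtration by rank that underlies Baclawski's Whitney homology
\cite{Bac}. It is applied to Cohen-Macaulay posets in \cite[Appendix B]{SW},
and the resulting complex is viewed as a Koszul complex in \cite[\S2]{Tos}.
Our contribution is to use this filtration as an induction step for both
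implications, so that it replaces the computation of Ext groups.

After fixing conventions in \S\ref{sec: notation}, we prove
Theorem~\ref{thm: main} in \S\ref{sec: Koszulity}. The proof is complete at
the end of that section. In \S\ref{sec: applications} we deduce
Theorem~\ref{thm: regrading} and treat categories with automorphisms.

\subsection{Notations and Conventions}\label{sec: notation}
\begin{itemize}
\item Homology and cohomology have coefficients in a fixed field $k$. The
empty space has dimension $-1$, and
$\widetilde H_{-1}(\emptyset)=\widetilde H^{-1}(\emptyset)=k$.
\item $\cC$ is a small category, $e_x$ is the identity of an object $x$, and
$fg$ means $f\circ g$.
\item A \newterm{grading} is a functor $l:\cC\to\mathbb N$. We call $l(f)$ the
\newterm{length} of $f$ and write $\cC_0$ for the subcategory of morphisms of
length zero.
\item $\cC$ is \newterm{generated in length one} if the composites of length
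one morphisms include all morphisms of positive length.
\item Modules are graded left modules $V$ with $V=\bigoplus_x e_xV$, and maps
preserve degrees.
\item For a complex $X$, we write $X_i$ for the term in \newterm{position} $i$
and $X_{i,n}$ for its part of \newterm{degree} $n$.
\end{itemize}

\section{Topological Koszulity}\label{sec: Koszulity}
We first recall the definitions from \cite{FL}. We then express each side of
Theorem~\ref{thm: main} as the exactness of a complex, and compare the two
complexes.

\subsection{Category algebras and factorization spaces}
\begin{df}
A graded category $\cC$ is \newterm{indiscretely based} if $\cC_0$ has exactly
one morphism $x\to y$ whenever $x$ and $y$ lie in the same connected component
of $\cC_0$.
\end{df}

Fix such a category. Its isomorphisms are exactly its morphisms of length
zero. The \newterm{category algebra} $A=k\cC$ has the morphisms as a basis,
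with product the composite if it exists and zero otherwise. It is graded by
length. Put $S=A_0$ and $J=A_{>0}$, and view $S=A/J$ as an $A$-module. All
tensor products are taken over $S$.

The $S$-module $Se_x$ is simple. Indeed, multiplying a nonzero element by a
suitable $e_y$ gives a nonzero multiple of the isomorphism $x\to y$, which
generates $Se_x$. Every $S$-module is a quotient of a sum of shifts of these,
and is therefore semisimple. So short exact sequences of $S$-modules split.
Hence tensoring over $S$ preserves them, and $A\otimes V$ is a projective
$A$-module for every $S$-module $V$.

\begin{df}[\protect{\cite[Definition 1.2.1]{BGS}}]
The algebra $A$ is \newterm{Koszul} if $S$ has a \newterm{linear resolution},
i.e.\ a projective resolution $\cdots\to Q_1\to Q_0\to S\to0$ in which $Q_i$
is generated in degree $i$.
\end{df}

\begin{df}[\protect{\cite[\S2]{FL}}]
For $i\geq1$, an \newterm{$i$-string} $[f_1|\cdots|f_i]$ is a sequence of
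morphisms of positive length for which $f_1\cdots f_i$ is defined, up to the
equivalence relation generated by
\[
[\cdots|fu|g|\cdots]=[\cdots|f|ug|\cdots]\qquad\text{for isomorphisms $u$.}
\]
For a morphism $p$, let $\cC(p)$ be the semi-simplicial set whose
$j$-simplices, for $j\geq 0$, are the $(j+2)$-strings with composite $p$. Its
face maps compose two adjacent entries. Its geometric realization is the
\newterm{factorization space} $B\cC(p)$. The category $\cC$ is
\newterm{locally bouquet} if $\widetilde H^j(B\cC(p))=0$ for all $p$ and all
$j<\dim B\cC(p)$.
\end{df}

\subsection{Three complexes}
Set $M_0=S$ and $M_i=J^{\otimes i}$ for $i\geq1$, graded by total length and
with $A$ acting on the first factor. The $i$-strings form a basis of $M_i$,
because the tensor relations for identity morphisms kill the noncomposable
sequences, and the remaining relations are those defining strings. Let $d$ be
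zero on $M_0$ and $M_1$, and for $i\geq2$ let
\[
d[f_1|\cdots|f_i]=\sum_{m=1}^{i-1}(-1)^{m-1}[f_1|\cdots|f_mf_{m+1}|\cdots|f_i].
\]
If $l(p)\geq1$, the strings with composite $p$ span the augmented chain
complex of $\cC(p)$, shifted by two, with $[p]$ as the empty simplex. Thus $M$
is a complex of $S$-modules. On $M_{i+1}=J\otimes M_i$ we have
\begin{equation}\label{eq: d}\tag{$*$}
d(f\otimes w)=fw-f\otimes dw.
\end{equation}
(For $i=0$ both sides vanish, as $J$ acts by zero on $M_0$.) Now define
\[
K_i=\{z\in M_{i,i}: dz=0\},\qquad L_0=S,\qquad L_{i+1}=J\otimes K_i.
\]
Then $K_i$ is an $S$-submodule of $M_i$, and $L_i$ is an $A$-submodule of
$M_i$.

\begin{lemma}\label{lem: nested}
$K$ and $L$ are subcomplexes of $M$, and $K\subseteq L$.
\end{lemma}
\begin{proof}
We have $K_0=L_0$, and we claim that $K_{i+1}\subseteq A_1\otimes K_i$. This is
clear for $i\leq1$, where $K_i=M_{i,i}$. For $i\geq 2$, apply \eqref{eq: d} to
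a cycle $z\in A_1\otimes M_{i,i}$. The first term consists of strings whose
first entry has length two, and the second of strings whose first entry has
length one. So the two terms vanish separately, and
$z\in\ker(1\otimes d)=A_1\otimes K_i$. Hence $K\subseteq L$. Finally $dK=0$,
and \eqref{eq: d} gives $dL_{i+1}=JK_i\subseteq L_i$.
\end{proof}

The quotient $M/K$ carries the topology.

\begin{prop}\label{prop: topology}
Condition (2) of Theorem~\ref{thm: main} holds if and only if $M/K$ is exact.
\end{prop}
\begin{proof}
In degree $n$, the complex $M$ vanishes in positions above $n$. Dividing by
$K_n$ removes its homology in position $n$ and does not change the rest, which
is
\[
\bigoplus_{l(p)=n}\widetilde H_{i-2}(B\cC(p))\qquad\text{in position $i<n$.}
\]
Since $\widetilde H^j$ is the dual vector space of $\widetilde H_j$, the two
vanish together.
\end{proof}

The quotient $L/K$ carries the algebra.

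\begin{prop}\label{prop: algebra}
$A$ is Koszul if and only if $L/K$ is exact.
\end{prop}
\begin{proof}
Put $P_{-1}=S$ and $P_i=A\otimes K_i=K_i\oplus L_{i+1}$ for $i\geq0$. The
latter is projective and generated in degree $i$. Define $A$-linear maps
\[
\partial:P_i\to L_i\subseteq P_{i-1},\qquad a\otimes w\mapsto aw.
\]
On $K_i$ this is the inclusion, and on $L_{i+1}$ it is $d$ by \eqref{eq: d}.
So the degree $n$ part of $P$ is
\[
0\to K_n\hookrightarrow L_{n,n}\xrightarrow{d}L_{n-1,n}\xrightarrow{d}\cdots
\xrightarrow{d}L_{0,n}\to0.
\]
Hence $P$ is a complex, and it is exact if and only if $L/K$ is exact. In that
case it is a linear resolution.

Conversely, let $Q$ be a linear resolution, with $Q_{-1}=S$. We show that
$P\cong Q$. Suppose the two have been identified in positions below $i$. In
degree $i$, the cycles of $Q_{i-1}=P_{i-1}$ are the cycles of $L_{i,i}$, namely
$K_i$. Since $Q$ is exact and $Q_{i+1,i}=0$, its differential maps $Q_{i,i}$
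isomorphically onto $K_i$. The inverse extends to a map
$\psi:P_i=A\otimes K_i\to Q_i$ which commutes with the differentials and is
bijective in degree $i$. As $Q_i$ is projective and generated in degree $i$,
the map $\psi$ is a split surjection. Thus $\ker\psi$ is a quotient of $P_i$,
so it is generated in degree $i$, where it is zero. Therefore $\psi$ is an
isomorphism, which completes the induction.
\end{proof}

The third quotient is controlled by the first.

\begin{lemma}\label{lem: comparison}
If $M/K$ is exact in all degrees less than $n$, then $M/L$ is exact in degree
$n$.
\end{lemma}
\begin{proof}
We have $(M/L)_0=0$ and $(M/L)_{i+1}=J\otimes(M/K)_i$, so
\[
(M/L)_{i+1,n}=\bigoplus_{m=1}^{n}A_m\otimes(M/K)_{i,n-m}.
\]
In \eqref{eq: d}, the term $fw$ strictly increases the length $m$ of the first
entry, and the term $f\otimes dw$ preserves it. Hence the summands of index at
least $m$ form a subcomplex $F^m$, with $F^1=(M/L)_{\bullet,n}$ and
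$F^{n+1}=0$. Up to a shift, $F^m/F^{m+1}$ is $A_m\otimes(M/K)_{\bullet,n-m}$
with differential $-1\otimes d$. This is exact by hypothesis, so $F^1$ is
exact.
\end{proof}

\subsection{Koszulity and the locally bouquet property}
\begin{proof}[Proof of Theorem~\ref{thm: main}]
Consider the short exact sequence of complexes
\[
0\to L/K\to M/K\to M/L\to0.
\]
If $M/K$ is exact, then so is $M/L$ by Lemma~\ref{lem: comparison}, and hence
so is $L/K$. Conversely, let $L/K$ be exact. If $M/K$ is exact in degrees less
than $n$, then $M/L$ is exact in degree $n$ by the same lemma, and hence so is
$M/K$. By induction, $M/K$ is exact. Propositions~\ref{prop: topology} and
\ref{prop: algebra} now give the equivalence of (1) and (2).

For $j=-1$, condition (2) says that every morphism of length at least two is a
composite of two shorter ones, i.e.\ that $\cC$ is generated in length one.
When this holds, $\dim B\cC(p)=l(p)-2$ for all $p$ of positive length. Neither
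(2) nor (3) imposes a condition on isomorphisms, so they are equivalent.
\end{proof}

\begin{rmk}
The proof exhibits the linear resolution whenever there is one. It is
$P_i=A\otimes K_i$, where $K_0=S$ and
$K_i=\bigoplus_{l(p)=i}\widetilde H_{i-2}(B\cC(p))$ for $i\geq1$.
\end{rmk}

\begin{ex}
Let $\cC$ be the free monoid on an element $x$ of length one, so that
$A=k[x]$. For $n\geq2$, the space $B\cC(x^n)$ is an $(n-2)$-simplex. Thus
$K_0=k$, $K_1=kx$, and $K_n=0$ for $n\geq2$, and $P$ is the familiar resolution
$0\to k[x]\otimes kx\to k[x]\to k\to0$.
\end{ex}

\section{Applications to Gradings and Automorphisms}\label{sec: applications}
Here we describe what the locally bouquet property means on its own, and then
weaken the assumption on $\cC_0$.

\subsection{Changing the grading}
Factorization spaces do not depend on the grading, but Koszulity does.

\begin{ex}\label{ex: length two}
Let $\cC$ have two objects and a single nonidentity morphism $x\to y$, of
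length two. Every factorization space is empty, so $\cC$ is locally bouquet.
However, $P_0=A$ and $P_1=0$ while $J\neq0$. So $P$ is not exact and $k\cC$ is
not Koszul. It becomes Koszul if the morphism is given length one.
\end{ex}

Theorem~\ref{thm: regrading} says that such a correction is always possible.
We adapt the usual argument that Cohen-Macaulay complexes are pure. Put
$r(p)=0$ if $p$ is an isomorphism. Otherwise, let $r(p)\leq l(p)$ be the
largest $i$ for which $p$ is the composite of an $i$-string, so that
$\dim B\cC(p)=r(p)-2$.

\begin{lemma}\label{lem: additive}
If $\cC$ is locally bouquet, then $r$ is a grading.
\end{lemma}
\begin{proof}
Composing with an isomorphism does not change $r$. So we may give a vertex
$[f|g]$ of $\cC(p)$ the weight $r(f)+r(g)$, and it suffices to show that every
vertex has weight $r(p)$. We use induction on $l(p)$, and may assume that
$\cC(p)$ is nonempty. All weights lie between $2$ and $r(p)$, and cutting a
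longest string in two gives a vertex of weight $r(p)$. This settles the case
$r(p)=2$. If $r(p)\geq3$, then $B\cC(p)$ has positive dimension, so it is
connected by hypothesis. By induction, the endpoints $[fg|h]$ and $[f|gh]$ of
an edge $[f|g|h]$ both have weight $r(f)+r(g)+r(h)$. Hence all weights agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: regrading}]
If $\cC$ is locally bouquet, then $r$ is a grading by
Lemma~\ref{lem: additive}. It has the same morphisms of length zero as $l$.
The entries of a longest string have $r=1$, so $\cC$ is generated in length one
for $r$. By Theorem~\ref{thm: main}, $k\cC$ is Koszul for $r$. Conversely, let
$k\cC$ be Koszul for a grading $l'$ with the same morphisms of length zero. By
Theorem~\ref{thm: main}, $\cC$ is locally bouquet and generated in length one
for $l'$. The latter forces $l'=r$.
\end{proof}

\subsection{Categories with automorphisms}
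Nontrivial automorphisms are excluded in \cite{FL}. The definitions of strings
and factorization spaces still make sense in their presence, and our proof
never needs to know what the simple modules are.

\begin{cor}\label{cor: automorphisms}
Theorem~\ref{thm: main} holds for every graded category $\cC$ such that
$\cC_0$ is a groupoid whose automorphism groups are finite of order invertible
in $k$.
\end{cor}
\begin{proof}
The hypothesis on $\cC_0$ was used in \S\ref{sec: Koszulity} only to see that
the morphisms of length zero are the isomorphisms and that all $S$-modules are
semisimple. The first holds since $\cC_0$ is a groupoid. For the second, an
$S$-module amounts to a representation of one automorphism group from each
component of $\cC_0$, so Maschke's theorem applies.
\end{proof}

\begin{ex}
Let $k$ have characteristic zero, and let $\cC$ be the category of injections
$p:\{1,\dots,m\}\to\{1,\dots,n\}$, with $l(p)=n-m$. A simplex of $\cC(p)$
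amounts to a chain of subsets lying strictly between the image and the target
of $p$. For $l(p)\geq 2$, the space $B\cC(p)$ is therefore the barycentric
subdivision of the boundary of a simplex with $l(p)$ vertices, which is a
sphere of dimension $l(p)-2$. By Corollary~\ref{cor: automorphisms}, $k\cC$ is
Koszul. This recovers a result in \cite{GL}.
\end{ex}

\end{document}
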